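\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fU}{\mathfrak{U}}

\begin{document}

\title[Finite order solutions and singularity confinement]
{On finite order meromorphic solutions and singularity confinement
for difference equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Nevanlinna test for difference equations implies the
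singularity confinement test in every order. If a rational difference
system has one admissible meromorphic solution of finite order whose
components are algebraically independent over the small functions, then
all its movable singularities are confined. If the system is also
birational, it has a space of initial conditions. No special form of the
equation, no integrable structure and no differential independence of the
solution is assumed. We apply this to the equations
$\sum a_j(z)y(z+j)=R(z,y(z))$ of order $n$ with a finite order solution
that satisfies no equation of lower order. For positive shifts the
classical bound $\deg R\le n$ becomes $\deg R=1$. For shifts of both signs
and nonlinear $R$, the linear part must divide a two-term operator.
Examples show that the hypotheses on the solution are needed.
\end{abstract}

\maketitle

\section{Introduction}

Meromorphic functions in this paper are defined on the whole plane $\C$.
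The notation of Nevanlinna theory is that of \cite{Hay}, and $\sigma$
denotes the shift, $\sigma g(z)=g(z+1)$.

Two properties have been proposed as difference counterparts of the
Painlev\'e property. The first is the \emph{singularity confinement} of
Grammaticos, Ramani and Papageorgiou \cite{GRP}: information about the
initial values that is lost at a singularity is recovered after finitely
many steps. Its geometric form is the existence of a space of initial
conditions, on which Sakai \cite{Sakai} based the theory of discrete
Painlev\'e equations. The second, due to Ablowitz, Halburd and Herbst
\cite{AHH}, is the existence of meromorphic solutions of \emph{finite
order}. Chiang and Feng \cite{CF} and Halburd and Korhonen \cite{HK1}
supplied the basic estimates for the shifts of such functions, among them
\begin{equation}\label{E:CF}
 T\big(r,f(z+1)\big)\sim T(r,f).
\end{equation}
The relation between this analytic test and the other tests is raised in
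the concluding section of \cite{CF}.

The two properties are known to be linked for special equations of low
order. First order equations were treated by Yanagihara \cite{Yan} and by
Korhonen and Zhang \cite{KZ}. Halburd and Korhonen \cite{HK2} proved that
if
\begin{equation}\label{E:second}
 y(z+1)+y(z-1)=R(z,y(z))
\end{equation}
has one admissible solution of finite order, then either the solution
satisfies a Riccati equation or \eqref{E:second} belongs to a short list of
linearizable and discrete Painlev\'e equations. Their proof follows the
poles of the solution case by case and shows that they occur in confined
patterns. For the higher order equation
\begin{equation}\label{E:higher}
 y(z+c_1)+\cdots+y(z+c_n)=R(z,y(z)),
\end{equation}
the general result is the bound $\deg_yR\le n$ of \cite{HKLRT}, which
follows from \eqref{E:CF}; see \cite[Thm.~9.1]{CF}. It gives no information
about singularities. On the algebraic side, Lafortune and Goriely \cite{LG}
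derived confinement in higher dimensions from the existence of first
integrals.

We shall prove the implication
\begin{equation}\label{E:implication}
 \text{one nondegenerate finite order solution}
 \ \Longrightarrow\ \text{singularity confinement}
\end{equation}
for every rational system
\begin{equation}\label{E:system}
 f(z+1)=F\big(z,f(z)\big),\qquad f=(f_1,\dots,f_n).
\end{equation}
For a scalar equation of order $n$, nondegenerate means that the solution
satisfies no equation of lower order with small coefficients. This plays
the part of the Riccati exception in \cite{HK2}.

There are two obstacles. First, an unconfined singularity need not produce
many poles. It only sends the solution through infinitely many subvarieties
of codimension at least two, and their degrees may grow exponentially. We
therefore need a bound for the frequency of such passages that does not
depend on the degrees. A bound of this kind is predicted by the conjectures
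of Griffiths and Vojta \cite{Vojta}; for a recent second main theorem on
surfaces see \cite{SMT}. We prove the weak form that we need by an
auxiliary polynomial. The idea of using derivatives of very high order to
gain a harmonic sum comes from Green and Griffiths \cite{GG} and Demailly
\cite{Dem}. Differential relations among the $f_i$ are handled by Hurwitz's
recursion for Taylor coefficients (see \cite{DL}).

Second, a single solution might avoid the generic points of the
singularity altogether. We show that this forces a non-trivial rational
function of the solution to be small. The argument uses Borel's method for
unit equations together with a recurrence property of the shift.

The results are stated in \S2 and some lemmas are collected in \S3. The
proofs occupy \S4 to \S6. Equation \eqref{E:higher} is taken up in \S7, and
\S8 comments on the scope of the results.

\section{Main results on singularity confinement}

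Let $f_1,\dots,f_n$ be meromorphic functions of finite order, not all
rational, and put $T(r)=\sum T(r,f_i)$. A meromorphic function $a$ is
\emph{small} if, for each $\varepsilon>0$, the set
$\{r\ge1:T(r,a)>\varepsilon T(r)\}$ has logarithmic density zero. This
includes the usual condition $T(r,a)=S(r,f)$. The small functions form a
field $\cS\supset\C(z)$ stable under $d/dz$ and $\sigma^{\pm1}$
(Lemma~\ref{L:rules}). We make the following assumption throughout \S2 to
\S6.

\begin{itemize}
\item[(H)] The field $k$ satisfies $\C\subset k\subset\cS$ and is stable
under $d/dz$ and $\sigma^{\pm1}$. The $f_i$ are algebraically independent
over $k$ and satisfy \eqref{E:system}, where the components of $F$ belong
to $k(X_1,\dots,X_n)$.
\end{itemize}

The main cases are $k=\cS$ and $k=\C(z)$. We identify $K=k(f_1,\dots,f_n)$
with the function field of $\PP^n$ over $k$. Then $K$ is a finite extension
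of $\sigma K$, and $F$ is a dominant rational self-map of $\PP^n$. The
system is \emph{birational} if $\sigma K=K$. It is \emph{primitive} if no
$\sigma$-stable field between $k$ and $K$ has transcendence degree strictly
between $0$ and $n$ over $k$. Both properties depend only on $F$ and $k$.

Hypersurfaces of $\PP^n$ will be irreducible and defined over $k$. We call
$D'$ the \emph{successor} of $D$ if $F(z,\cdot)$ maps $D(z)$ densely onto
$D'(z+1)$. A hypersurface $D$ is \emph{movable} if there are pairwise
distinct hypersurfaces $D_0=D,D_1,D_2,\dots$ such that $D_i$ is the
successor of $D_{i+1}$. Thus $D$ can be reached, after any number of steps,
from initial values subject to one condition. We call $D$ \emph{confined}
if, for all large $j$, the iterate
\[
 F(z+j-1,\cdot)\circ\cdots\circ F(z,\cdot)
\]
is a local isomorphism at a general point of $D$. The singularity
confinement test asks that every movable hypersurface be confined. As
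usual, it puts no condition on anticonfined patterns, which are singular in
both directions of time; compare \cite{MWRG}.

\begin{theorem}\label{T:main}
Assume {\rm(H)}. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] every movable hypersurface of \eqref{E:system} is confined;
\item[(b)] some function in $K\setminus k$ is small.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:main}
Assume {\rm(H)}. If $k=\cS$, or if the system is primitive, then every
movable hypersurface is confined.
\end{corollary}

\begin{proof}
Alternative (b) is impossible when $k=\cS$. In general, $K\cap\cS$ is
$\sigma$-stable and algebraically closed in $K$, and it does not contain
all the $f_i$. So (b) contradicts primitivity.
\end{proof}

\begin{corollary}\label{C:space}
Under the hypotheses of Corollary~\ref{C:main}, a birational system has a
space of initial conditions. That is, there is a smooth quasi-projective
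variety $X$ over $k$, birational to $\PP^n$, such that $F$ induces an
isomorphism in codimension one from $X(z)$ to $X(z+1)$.
\end{corollary}

Theorem~\ref{T:main} rests on two further results. To state them we measure
growth along an ultrafilter, as in the theory of globally valued fields
\cite{BDHS}. Let $B>1$ be the absolute constant of Lemma~\ref{L:Miles}. An
ultrafilter $\fU$ on $[1,\infty)$ is \emph{good} if it contains the
complement of every set of logarithmic density zero and
$\lim_\fU T(Br)/T(r)<\infty$. For a function $g$ of finite order and a
discrete set $A\subset\C$ with finite exponent of convergence, put
\[
 h(g)=\lim_\fU\frac{T(r,g)}{T(r)},\qquad
 \mu(A)=\lim_\fU\frac1{T(r)}\int_1^r\#\{z\in A:|z|\le t\}\,\frac{dt}t .
\]
We write $\supp g$ for the set of zeros and poles of $g$.

Let $\mathcal V$ be the set of non-zero valuations $w:K^*\to\Z$ that vanish
on $k^*$. They need not be surjective. A valuation is \emph{regular} if it
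is the order of vanishing $v_D$ along a hypersurface $D\subset\PP^n$.

\begin{theorem}\label{T:mass}
For each good ultrafilter there is a function
$\nu:\mathcal V\to[0,\infty)$ such that
\begin{equation}\label{E:mass}
 \mu\big\{z:(\ord_zg_1,\dots,\ord_zg_s)\in A\big\}
 =\sum_{w:\ (w(g_1),\dots,w(g_s))\in A}\nu(w)
\end{equation}
for all $g_1,\dots,g_s\in K^*$ and $A\subset\Z^s\setminus\{0\}$, and
\begin{equation}\label{E:finite}
 \sum_{w\ \text{\rm not regular}}\nu(w)<\infty .
\end{equation}
\end{theorem}

For $Q=\sum Q_j\sigma^j\in\Z[\sigma]$ we write
$u^Q=\prod(\sigma^ju)^{Q_j}$.

\begin{theorem}\label{T:rec}
Fix a good ultrafilter. Let $u\in K^*$ satisfy $u^Q\notin k$ for all
$Q\ne0$. Suppose that for each $\varepsilon>0$ there is $N_0\ge1$ with
\begin{equation}\label{E:rec}
 \mu\big(\supp(\sigma^Nu/u)\big)<\varepsilon
 \qquad(N=N_0,2N_0,3N_0,\dots).
\end{equation}
Then $h(u^Q)=0$ for some $Q\neq0$.
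\end{theorem}

The next two examples show that alternative (b) is needed and that
\eqref{E:implication} cannot be reversed.

\begin{example}
Take $k=\C(z)$ and the system
\[
 f_1(z+1)=f_1(z)+1,\qquad f_2(z+1)=f_1(z)f_2(z).
\]
Let $f_1=z+e^{2\pi iz}$. Whittaker's theorem \cite[\S6]{Whit} gives a
solution $f_2\not\equiv0$ of finite order, and its order is at least $2$ by
\cite[Thm.~9.2]{CF}. Hence (H) holds. The line $X_1=0$ is movable. It is
not confined, since its images are the points $(j,0)$, $j\ge1$.
\end{example}

\begin{example}
The equation $y(z+1)+y(z-1)=y+y^{-2}$ of Hietarinta and Viallet \cite{HV}
has confined singularities. Its right side has degree $3$, so by \cite{AHH}
it has no transcendental solution of finite order.
\end{example}

\section{Some preliminary results}

\begin{lemma}[Miles \cite{Miles}]\label{L:Miles}
There are absolute constants $A>0$ and $B>1$ such that every meromorphic
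function $g$ is a quotient $g_1/g_2$ of entire functions with
$T(r,g_i)\le AT(Br,g)+O(1)$.
\end{lemma}

\begin{lemma}\label{L:density}
Let $\phi\ge1$ be non-decreasing, with $\phi(r)\le r^\rho$ for large $r$,
and let $b,C>1$. The set $\{r:\phi(br)>C\phi(r)\}$ has upper logarithmic
density at most $\rho\log b/\log C$. In particular, for each
$\varepsilon>0$ the set $\{r:\phi(r+1)>(1+\varepsilon)\phi(r)\}$ has
logarithmic density zero.
\end{lemma}

\begin{proof}
For large $R$,
\[
 \int_1^R\log\frac{\phi(bt)}{\phi(t)}\,\frac{dt}t
 \le\int_R^{bR}\log\phi(t)\,\frac{dt}t\le\rho\log b\,\log(bR).
\]
This gives the first assertion. Letting $b\to1$ gives the second.
\end{proof}

\begin{lemma}\label{L:rules}
The small functions have finite order and form a field stable under $d/dz$
and $\sigma^{\pm1}$. Good ultrafilters exist, and a function of finite
order is small if and only if $h$ vanishes on it for every good
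ultrafilter. For each good ultrafilter, $\mu$ is finitely additive and
invariant under $z\mapsto z+1$. For non-zero $g,g_1,g_2$ of finite order we
have
\begin{gather*}
 h(g_1+g_2),\ h(g_1g_2)\le h(g_1)+h(g_2),\qquad
 h(1/g)=h(\sigma g)=h(g),\qquad h(g')\le2h(g),\\
 \mu\{z:\ord_zg\ge J\}\le h(g)/J\quad(J\ge1),\qquad
 h(g^{(j)}/g)\le j\,\mu(\supp g).
\end{gather*}
\end{lemma}

\begin{proof}
If $a$ is small and $r$ is large, then $T(t,a)\le T(t)$ for some
$t\in[r,r^2]$. So $a$ has finite order.

Let $E$ have positive upper logarithmic density. By Lemma~\ref{L:density},
so does $\{r\in E:T(Br)\le CT(r)\}$ for large $C$. This set meets the
complement of every set of density zero, so it lies in a good ultrafilter.
Taking $E=[1,\infty)$ proves existence. Taking
$E=\{r:T(r,a)>\varepsilon T(r)\}$ proves the criterion for smallness.

We have $T(r,\sigma^{\pm1}g)\le(1+o(1))T(r+1,g)+O(1)$; see
\cite[(1.2)]{CF}. A change of variable gives the same inequality for the
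integral defining $\mu$. Lemma~\ref{L:density} now yields the invariance of
$h$ and $\mu$. The other relations follow from the first main theorem and
the estimate $m(r,g^{(j)}/g)=O(\log r)$, since $\log r=o(T(r))$. They imply
the assertions about $\cS$.
\end{proof}

We shall also use the standard fact that a meromorphic root of a monic
polynomial has $h=0$ if all the coefficients do. The next lemma is a
quantitative form of Borel's argument.

\begin{lemma}\label{L:Borel}
Let $\varphi_0,\dots,\varphi_s$ be non-zero functions of finite order that
form a minimal linearly dependent family over $\C$. Then
$h(\varphi_i/\varphi_0)\le C\max_j\mu(\supp\varphi_j)$, where $C$ depends
only on $s$.
\end{lemma}

\begin{proof}
We may assume $\sum\varphi_i=0$. Then
\[
 \sum_{i=1}^s\frac{\varphi_i^{(j)}}{\varphi_i}\cdot
 \frac{\varphi_i}{\varphi_0}=-\frac{\varphi_0^{(j)}}{\varphi_0}
 \qquad(0\le j<s).
\]
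The determinant of this system is not zero, because
$\varphi_1,\dots,\varphi_s$ are independent. Apply Cramer's rule and
Lemma~\ref{L:rules}.
\end{proof}

\begin{lemma}\label{L:partition}
Take $d\ge0$ variables of each weight $1,2,3,\dots$. Let $a(M)$ be the
number of monomials of weight at most $M$, and let $a_\ell(M)$ be the
number of those whose degree is at most $\ell$. If $L\ge2$ and $J\ge0$ are
integers and $\ell=2dL(\log L+3)$, then there is an integer $M\ge0$ with
\[
 a(M+J)\le2e^{J/L}a_\ell(M).
\]
\end{lemma}

\begin{proof}
Give each monomial a probability proportional to $e^{-\text{weight}/L}$.
The expected degree is
\[
 d\sum_{i\ge1}\frac1{e^{i/L}-1}
 \le d\sum_{i\le L}\frac Li+2d\sum_{i>L}e^{-i/L}\le\frac\ell2 .
\]
So the degree is at most $\ell$ with probability at least $1/2$. Hence
\[
 \sum_{M\ge0}a_\ell(M)e^{-M/L}\ge\frac12\sum_{M\ge0}a(M)e^{-M/L}
 \ge\frac{e^{-J/L}}2\sum_{M\ge0}a(M+J)e^{-M/L}.
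\]
These series converge, and the lemma follows by comparing terms.
\end{proof}

\section{Proof of Theorem \ref{T:main} and Corollary \ref{C:space}}

We describe singularity patterns by orbits of valuations, as in \cite{CC}
and \cite{Tak}. Define $\Phi:\mathcal V\to\mathcal V$ by
$\Phi w=w\circ\sigma$. Then $D'$ is the successor of $D$ exactly when
$\Phi v_D$ is a multiple of $v_{D'}$. Also, $D$ is confined exactly when
$\Phi^jv_D$ is regular for all large $j$.

A regular valuation $v$ is \emph{critical} if $\Phi v$ is not regular.
There are finitely many of these, because $F$ is \'etale on a dense open
set. Let $\mathcal W$ be the set of non-regular valuations that occur in
the forward orbits of those critical valuations $v_D$ for which $D$ is
confined. This set is finite, and it does not depend on an ultrafilter.

\begin{lemma}\label{L:orbits}
Fix a good ultrafilter. Suppose that $\nu(w)>0$ and that $w$ is not
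periodic under $\Phi$. Then $\Phi^jw$ is regular for all large $j$.
Moreover, $w$ is regular or belongs to $\mathcal W$.
\end{lemma}

\begin{proof}
Let $w'\in\mathcal V$, and let $G\subset K^*$ be a finite set on which $w'$
is not identically zero. Since $\ord_z\sigma g=\ord_{z+1}g$, the invariance
of $\mu$ and \eqref{E:mass} give
\[
 \sum_{v:\ \Phi v=w'\text{ on }G}\nu(v)
 =\sum_{v:\ v=w'\text{ on }G}\nu(v)<\infty .
\]
Letting $G$ increase, we obtain
\begin{equation}\label{E:conserve}
 \sum_{v:\ \Phi v=w'}\nu(v)=\nu(w').
\end{equation}
So $\nu$ does not decrease along an orbit, and it is constant on a cycle.
By \eqref{E:conserve}, no valuation with $\nu>0$ can enter a cycle from
outside. Hence the $\Phi^jw$ are distinct. They satisfy
$\nu(\Phi^jw)\ge\nu(w)$, so all but finitely many are regular by
\eqref{E:finite}.

Now suppose that $w$ is not regular. The sets $\Phi^{-j}\{w\}$, $j\ge0$,
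are disjoint, and each has total mass $\nu(w)$. By \eqref{E:finite}, one of
them contains a regular valuation $v$. The last regular valuation on the
path from $v$ to $w$ is critical, and its orbit is eventually regular. Thus
$w\in\mathcal W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose that $D$ is movable and not confined. Let $D_0,D_1,\dots$ be as in
the definition. The divisors of degree zero supported on the $D_i$ form a
group of infinite rank, and all of them are principal. So there is
$u\in K\setminus k$ whose divisor on $\PP^n$ is supported on the $D_i$ and
which satisfies
\begin{equation}\label{E:uW}
 w(u)=0\qquad(w\in\mathcal W).
\end{equation}
Let $i$ be the largest index with $v_{D_i}(u)\ne0$. Then $v_{D_{i+j}}$ is
non-zero on $\sigma^ju$ and zero on $\sigma^{j'}u$ for $0\le j'<j$. Hence
$u^Q\notin k$ for $Q\ne0$.

Fix a good ultrafilter. We claim that every $w$ with $\nu(w)>0$ and
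$w(u)\ne0$ is periodic. Otherwise, Lemma~\ref{L:orbits} and \eqref{E:uW}
show that $w$ is regular, so $w=v_{D_j}$ for some $j$. Then
$\Phi^jw=ev_D$ with an integer $e\ge1$, and $e\Phi^mv_D$ is regular for all
large $m$. Regular valuations are surjective, so $e=1$ and $D$ is confined.
This contradiction proves the claim.

Given $\varepsilon>0$, use \eqref{E:mass} to choose finitely many periodic
valuations $w$ with $w(u)\ne0$ and total mass greater than
$\mu(\supp u)-\varepsilon/2$. Let $N$ be a multiple of all their periods.
Then $w(\sigma^Nu)=w(u)$ for each of them. By \eqref{E:mass}, the set
\[
 A=\{z:\ord_z\sigma^Nu=\ord_zu\ne0\}
\]
has $\mu(A)>\mu(\supp u)-\varepsilon/2$. Now
$\mu(\supp\sigma^Nu)=\mu(\supp u)$, and $\supp(\sigma^Nu/u)$ is contained
in $(\supp u\cup\supp\sigma^Nu)\setminus A$. So \eqref{E:rec} holds.

Theorem~\ref{T:rec} shows that the field $K_\fU=\{g\in K:h(g)=0\}$ contains
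$u^{Q_\fU}$ for some $Q_\fU\ne0$. This is true for each good $\fU$, with
the same $u$. Each $K_\fU$ contains $k$, is stable under $\sigma$, and is
algebraically closed in $K$. Choose a finite intersection
$K_{\fU_1}\cap\dots\cap K_{\fU_s}$ of least transcendence degree over $k$.
It is algebraically closed in $K$, as is its intersection with any further
$K_\fU$. Hence it is contained in every $K_\fU$. It also contains $u^Q$,
where $Q=Q_{\fU_1}\cdots Q_{\fU_s}\ne0$. By Lemma~\ref{L:rules}, $u^Q$ is
small, and (b) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:space}]
The construction is that of Cantat and de Cornulier \cite{CC}. Here $\Phi$
is a bijection, and $\Phi$ and $\Phi^{-1}$ have finitely many critical
valuations. So only finitely many orbits contain both regular and
non-regular valuations. Along an infinite orbit, regularity changes only
finitely often. Apply Corollary~\ref{C:main} to the system and to the
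inverse system, which is solved by $f(-z)$. We find that an infinite orbit
is regular in the remote past if and only if it is regular in the remote
future.

Let $\mathcal D$ be the set of $w$ such that $\Phi^jw$ is regular for
infinitely many $j\in\Z$. It is invariant under $\Phi^{\pm1}$, and it
consists of divisorial valuations. By the above, it differs from the set of
regular valuations in finitely many elements. Take a smooth projective
model dominating $\PP^n$ on which the non-regular elements of $\mathcal D$
are prime divisors. Delete the finitely many prime divisors whose
valuations are not in $\mathcal D$. The prime divisors of the resulting
variety $X$ correspond exactly to $\mathcal D$. Hence $\sigma$ permutes the
local rings of the points of codimension one of $X$, which is the
assertion.
\end{proof}

\section{Proof of Theorem \ref{T:mass}}

\subsection{A measure on prime ideals}
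Write each $f_i$ as a quotient as in Lemma~\ref{L:Miles}, and let
$\mathcal G$ be the finite set of entire functions so obtained. Since $\fU$
is good,
\[
 H=\sum_{g\in\mathcal G}h(g)<\infty .
\]
Let $R$ be the $k$-algebra generated by $\mathcal G$ and all derivatives of
its elements. Every element of $R$ has finite $h$, and its poles form a
$\mu$-null set.

Give $\Spec R$ the constructible topology. For $0\ne\varphi\in R$, the set
$V(\varphi)$ of primes containing $\varphi$ is compact and open. Each
clopen subset of $V(\varphi)$ is defined by a Boolean combination of
conditions $\psi\in\fq$. Assign to it the $\mu$-measure of the set of zeros
$z$ of $\varphi$ that satisfy the same combination of conditions
$\psi(z)=0$.

This is well defined. Indeed, if no prime contains $\psi_1,\dots,\psi_s$
and omits $\chi$, then a power of $\chi$ lies in the ideal
$(\psi_1,\dots,\psi_s)$. So the corresponding set of points $z$ is null.

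A finitely additive finite measure on the clopen sets of a compact totally
disconnected Hausdorff space extends uniquely to a Radon measure. We thus
obtain a Radon measure $\omega$ on $\Spec R\setminus\{0\}$, finite on each
$V(\varphi)$.

Put $\varphi_m=\varphi^{(m)}/m!$ for $m\ge0$, and $\varphi_m=0$ for $m<0$.
For a prime $\fq$, the Taylor map
$\varphi\mapsto\sum\varphi_m\tau^m\bmod\fq$ is a homomorphism
$R\to(R/\fq)[[\tau]]$ that carries $d/dz$ to $d/d\tau$. Let
$\ord_\fq\varphi$ be the order of this series. By Lemma~\ref{L:rules},
\begin{equation}\label{E:FMT}
 \omega\{\fq:\ord_\fq\varphi\ge J\}\le h(\varphi)/J
 \qquad(\varphi\ne0,\ J\ge1).
\end{equation}

\begin{lemma}\label{L:noether}
Let $R_0\subset R$ be a finitely generated $k$-algebra. The image in
$\Spec R_0$ of the restriction of $\omega$ to $V(\varphi)$ is carried by a
countable set.
\end{lemma}

\begin{proof}
Subtract the point masses from this Radon measure. If the remainder is not
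zero, choose a minimal Zariski closed set $Y$ of positive measure. It is
irreducible. Its proper Zariski closed subsets are null and relatively open
in the constructible topology, and they cover all of $Y$ except the generic
point. By inner regularity the generic point has positive mass, which is a
contradiction.
\end{proof}

Our aim is to pass from the algebras $R_0$ to $R$ itself.

\subsection{The recursion for Taylor coefficients}
Choose a differential transcendence basis $x_1,\dots,x_d\in\mathcal G$ over
$k$, where $d=0$ is allowed. We write $x_{i,m}$ for $(x_i)_m$. Each of the
other elements $y\in\mathcal G$ satisfies an algebraic differential
equation $E_y(x,y)=0$ over $k$. Take one of least degree in $y$ and its
derivatives. Then at least one of the functions
\[
 E_{y,i}=\frac{\partial E_y}{\partial y^{(i)}}(x,y)\in R
\]
is not zero. Let $q\ge2$ bound the orders and the total degrees of all the
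$E_y$. For a prime $\fq$ put $s_y=\min_i(\ord_\fq E_{y,i}-i)$. When $s_y$
is finite, put
\[
 I_y(m)=\sum_i(E_{y,i})_{s_y+i}\;m(m-1)\cdots(m-i+1).
\]
Modulo $\fq$, this is a non-zero polynomial in $m$.

Let $\kappa\ge q^2$ be an integer. We say that $\fq$ has \emph{level}
$\kappa$ if, for every $y$,
\[
 s_y+q^2\le\kappa\qquad\text{and}\qquad
 I_y(m)\notin\fq\ \text{ for all integers }m>\kappa .
\]
By \eqref{E:FMT}, almost every prime has some level. For $l\ge2\kappa$ let
\[
 R_{\kappa,l}=k[\,x_{i,m}\ (m\le l),\ y_m\ (m\le\kappa)\,],
\]
where all $i$ and all $y$ occur. Whether $\fq$ has level $\kappa$ depends
only on $\fp=\fq\cap R_{\kappa,l}$. If it does, then the numbers $s_y$ also
depend only on $\fp$, and $I_y(m)\in R_{\kappa,l}$. In that case we say
that $\fp$ has level $\kappa$.

Let $\fq$ have level $\kappa$, and let $m>\kappa$. Write the Taylor series
of $y$ as $Y+Z$, where $Y$ is the part of degree less than $m$. Replace $x$
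and the coefficients of $E_y$ by their Taylor series as well. Taylor's
formula gives
\[
 E_y(x,Y)=-\sum_iE_{y,i}Z^{(i)}+O(\tau^{2(m-q)}).
\]
Since $2(m-q)>m+s_y$, comparison of coefficients yields
\begin{equation}\label{E:Hurwitz}
 I_y(m)\,y_m\equiv-[\tau^{m+s_y}]\,E_y(x,Y)\pmod\fq .
\end{equation}
The right side is a $k$-linear combination of products of at most $q$
factors. Each factor is some $x_{i,j}$, or some $y_j$ with $j<m$. The
indices $j$ in each product have sum at most $m+s_y+q^2\le m+\kappa$.

Give $x_{i,j}$ the weight $\max(j-l,0)$ and $y_j$ the weight
$\max(j-\kappa,0)$. The variables of weight zero are the generators of
$R_{\kappa,l}$. The $x_{i,j}$ with $j>l$ will be called \emph{high}.

Every product on the right of \eqref{E:Hurwitz} has weight at most
$m-\kappa$, the weight of $y_m$. Indeed, if at least two factors have
positive weight, the total is at most $m+\kappa-2\kappa$. If only one has,
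it is either $y_j$ with $j<m$, or $x_{i,j}$ with
$j-l\le m+\kappa-2\kappa$.

\begin{lemma}\label{L:eliminate}
Let $\fp\subset R_{\kappa,l}$ have level $\kappa$, and let $J\ge1$. There
is $\Theta\in R_{\kappa,l}\setminus\fp$ with the following property. Let
$\Pi$ be a monomial in the $x_{i,j}$ and $y_j$ that has weight at most $W$
and at most $L'$ factors of weight zero. Suppose that its factors $y_j$
have total weight at most $J$. Then there is a polynomial $\Pi^*$ in the
high variables, of weight at most $W$, such that
\[
 \Theta\Pi\equiv\Pi^*\pmod\fq\qquad\text{for every prime $\fq$ over $\fp$.}
\]
The coefficients of $\Pi^*$ have degree at most $L'+CJ\log(2J)$ in the
generators of $R_{\kappa,l}$, where $C$ depends only on $q$ and
$\#\mathcal G$.
\end{lemma}

\begin{proof}
Use \eqref{E:Hurwitz} repeatedly to remove all $y_j$ of positive weight.
Each resulting term is described by a forest of substitutions. In this
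forest the weight of each child is less than that of its parent, and the
sum of the weights of the children is at most that of the parent. The nodes
of weight exactly $i$ are therefore pairwise incomparable, and there are at
most $J/i$ of them. Each node introduces one denominator $I_y(\kappa+i)$
and at most $q$ factors of weight zero. So we may take
\[
 \Theta=\prod_y\prod_{i=1}^JI_y(\kappa+i)^{\lfloor J/i\rfloor}.\qedhere
\]
\end{proof}

\subsection{The auxiliary polynomial}
Let $t$ be the transcendence degree of the $y_m$, $m\le\kappa$, over the
field generated by $k$ and all the $x_{i,j}$. Choose $t$ of these $y_m$
that are algebraically independent over that field. Together with the
$x_{i,j}$, $j\le l$, they give
\[
 b=d(l+1)+t
\]
elements of $R_{\kappa,l}$, which we call \emph{basic}. The basic and the
high variables are jointly algebraically independent over $k$. Define the
\emph{defect} of a prime $\fp\subset R_{\kappa,l}$ by
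\[
 \delta(\fp)=b-\dim R_{\kappa,l}/\fp .
\]
For fixed $\kappa$ and large $l$ we have $b=\dim R_{\kappa,l}$, and then
the defect is the height of $\fp$.

The bound in the next lemma does not depend on the number of the primes or
on their degrees.

\begin{lemma}\label{L:key}
Let $c\ge2$ be an integer, and let $\mathcal P$ be a countable set of
primes of $R_{\kappa,l}$ of level $\kappa$ and defect at least $c$. Then
\[
 \omega\{\fq:\fq\cap R_{\kappa,l}\in\mathcal P\}\le\frac{4dH}{c-1}.
\]
\end{lemma}

\begin{proof}
We may assume that $\mathcal P$ is finite. Let $\mathcal Q$ be the set of
primes of $R$ lying over members of $\mathcal P$. Take a large integer $L$
and put
\[
 J=\Big\lfloor\frac{c-1}2\,L\log L\Big\rfloor .
\]
Let $\ell$ and $M$ be given by Lemma~\ref{L:partition}, applied to the high
variables. Implied constants below do not depend on $L$ or $M$.

Let $\Lambda$ be the $k$-space of polynomials that have degree less than
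$L$ in each basic variable, and degree at most $\ell$ and weight at most
$M$ in the high variables. Then $\Lambda\subset R$ and
\[
 \dim_k\Lambda=L^ba_\ell(M).
\]
Consider the $k$-subspaces
\[
 \Lambda_j=\{P\in\Lambda:\ord_\fq P\ge j\text{ for all }\fq\in\mathcal Q\}.
\]
On $\Lambda_j$ the map $P\mapsto(P^{(j)}\bmod\fq)_{\fq\in\mathcal Q}$ is
$k$-linear, and its kernel is $\Lambda_{j+1}$.

Each differentiation raises the weight by at most one. So for $j<J$,
Lemma~\ref{L:eliminate} applies to the monomials of $P^{(j)}$, with $W=M+J$
and $L'=bL$. The resulting coefficients have degree $O(L\log^2L)$. Modulo
$\fp\in\mathcal P$ they lie in a $k$-space of dimension
$O((L\log^2L)^{b-c})$, because $\dim R_{\kappa,l}/\fp\le b-c$.
Multiplication by $\Theta$ is injective modulo every $\fq$ over $\fp$.
Therefore
\begin{align*}
 \dim_k\Lambda/\Lambda_J
 &=O\big(J\,(L\log^2L)^{b-c}\,a(M+J)\big)\\
 &=O\big(L^{\,b-(c-1)/2}(\log L)^{2b+1}\,a_\ell(M)\big),
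\end{align*}
where we used $e^{J/L}\le L^{(c-1)/2}$. For large $L$ this is less than
$\dim_k\Lambda$. So there is a non-zero $P\in\Lambda_J$.

The function $P$ is a polynomial over $k$, of degree at most $\ell+bL$, in
the derivatives of the entire functions $g\in\mathcal G$. Since
$m(r,g^{(j)}/g)=O(\log r)$, we have $h(P)\le(\ell+bL)H$. Now \eqref{E:FMT}
gives $\omega(\mathcal Q)\le(\ell+bL)H/J$. Let $L\to\infty$.
\end{proof}

\subsection{Completion of the proof}
We first show that the restriction of $\omega$ to each $V(\varphi)$ is
carried by a countable set. Discard a null set. Then every prime $\fq$ has
a level, and by Lemma~\ref{L:noether} the primes $\fq\cap R_{\kappa,l}$
range over a countable set for each $\kappa$ and $l$.

Consider the primes of a fixed level $\kappa$, and put
$\delta_l=\delta(\fq\cap R_{\kappa,l})$. The passage from $l$ to $l+1$
adjoins $d$ variables, so $\delta_l$ is non-decreasing. By
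Lemma~\ref{L:key}, the primes with $\sup_l\delta_l\ge c$ have measure at
most $4dH/(c-1)$. Hence $\delta_l$ is constant from some $l$ on, for almost
every $\fq$.

For such an $l$, put $\fp=\fq\cap R_{\kappa,l}$. The high variables are
algebraically independent over $R_{\kappa,l}/\fp$ in $R/\fq$. So $\fp$
determines which polynomials in the high variables belong to $\fq$. By
Lemma~\ref{L:eliminate}, it determines $\fq$. There are only countably many
triples $(\kappa,l,\fp)$, and the assertion follows.

If $\omega\{\fq\}>0$, then \eqref{E:FMT} shows that $\ord_\fq$ is finite on
$R\setminus\{0\}$. It extends to a valuation of the field of fractions of
$R$, which contains $K$. Define $\nu(w)$ to be the sum of $\omega\{\fq\}$
over those point masses $\fq$ for which $\ord_\fq$ restricts to $w$ on $K$.

To prove \eqref{E:mass}, write each $g_i$ as a quotient of elements of $R$,
and let $\varphi$ be the product of all the numerators and denominators.
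Up to null sets, only the zeros of $\varphi$ contribute to the left side of
\eqref{E:mass}, and only $V(\varphi)$ contributes to the right side. The
part where $\varphi$ has order at least $J$ contributes at most
$h(\varphi)/J$ to either side. The remaining part is described by finitely
many conditions on Taylor coefficients, so there the two sides agree by the
definition of $\omega$. Let $J\to\infty$.

It remains to prove \eqref{E:finite}. Put $\kappa=q^2$, and fix $l$ so
large that defect equals height in $R_0=R_{\kappa,l}$. For each $y$, let
$i(y)$ be the largest $i$ with $E_{y,i}\ne0$. By generic smoothness there
is a non-zero $\chi\in R_0$, divisible by every $E_{y,i(y)}$, such that
$R_0[1/\chi]$ contains $k[f_1,\dots,f_n]$ and is smooth over it. If
$\chi\notin\fq$, then $s_y=-i(y)$ and
\[
 I_y(m)=E_{y,i(y)}\,m(m-1)\cdots(m-i(y)+1),
\]
so $\fq$ has level $\kappa$.

Let $\fq$ be a point mass with $\chi\notin\fq$, such that $\fp=\fq\cap R_0$
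has height at most one. Suppose that the restriction $w$ of $\ord_\fq$ to
$K$ is not zero. By flatness, the non-zero prime ideal
$\fq\cap k[f_1,\dots,f_n]$ has height one. Let $\psi$ generate it, and let
$D$ be the corresponding hypersurface. Then $w=ev_D$, where
$e=\ord_\fq\psi$.

By smoothness, $\psi$ generates the maximal ideal of $(R_0)_\fp$. So every
element of this local ring has order $0$ or at least $e$. But $\psi'$
belongs to the ring and has order $e-1$. Hence $e=1$, and $w$ is regular.

A point mass that induces a non-regular valuation therefore either contains
$\chi$, or has level $\kappa$ and defect at least two. By \eqref{E:FMT} and
Lemma~\ref{L:key}, the sum in \eqref{E:finite} is at most $h(\chi)+4dH$.
\qed

\section{Proof of Theorem \ref{T:rec}}

Let $\Gamma=\{u^Q:Q\in\Z[\sigma]\}$. Property \eqref{E:rec} passes to
shifts, products and quotients, so every element of $\Gamma$ has it. The
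proof has two steps.

\emph{Step 1. There is $\gamma\in\Gamma\setminus\{1\}$ with}
\begin{equation}\label{E:height-rec}
 \inf_{N\ge1}h(\sigma^N\gamma/\gamma)=0 .
\end{equation}

The functions $u,\sigma u,\dots,\sigma^nu$ are algebraically dependent over
$k$. This gives a relation
\[
 t_0+\dots+t_s=0,\qquad t_j=c_j\gamma_j,
\]
with $c_j\in k^*$ and distinct $\gamma_j\in\Gamma$. Put
$e_j(N)=\sigma^Nt_j/t_j$. Applying $\sigma^N$ to the relation gives
\begin{equation}\label{E:orth}
 \sum_jt_je_j(N)=0 .
\end{equation}
Given $\varepsilon>0$, choose $N_0$ such that
$\mu(\supp e_j(N))<\varepsilon$ for all $j$ and all positive multiples $N$
of $N_0$. In the rest of this step $N$ is such a multiple.

By \eqref{E:orth}, the vectors $(e_0(N),\dots,e_s(N))$ span a proper
subspace of $K^{s+1}$. Take a maximal independent set of them and expand a
bordered minor. We obtain $\Delta_0,\dots,\Delta_s$, not all zero and
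independent of $N$, such that
\[
 \sum_j\Delta_je_j(N)=0 .
\]
Each $\Delta_j$ is a signed sum of at most $s!$ products, and each product
has at most $s$ factors of the form $e_i(N')$. Write $\Delta_j$ as a
$\C$-linear combination of linearly independent products $E_{j\alpha}$ of
this kind.

For each $N$, the family $\{E_{j\alpha}e_j(N)\}$ is linearly dependent over
$\C$. A minimal dependent subfamily must involve two different indices
$j$, say $a$ and $b$. By Lemma~\ref{L:Borel},
\[
 h\left(\frac{E_{a\alpha}e_a(N)}{E_{b\beta}e_b(N)}\right)\le C\varepsilon
\]
for some $\alpha$ and $\beta$, where $C$ depends only on $s$.

The same indices $a,\alpha,b,\beta$ occur for two values $N_1<N_2$. Divide
the two functions, and use the invariance of $h$ and its vanishing on $k$.
This gives
\[
 h(\sigma^{N_2-N_1}\gamma/\gamma)\le2C\varepsilon,
 \qquad\gamma=\gamma_a/\gamma_b .
\]
There are only finitely many pairs $(a,b)$, so one of them serves for
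arbitrarily small $\varepsilon$. This proves \eqref{E:height-rec}.

\emph{Step 2. Some element of $\Gamma\setminus\{1\}$ has $h=0$.}

Choose positive integers $N_i$ with $h(\sigma^{N_i}\gamma/\gamma)\to0$. The
same limit holds for every $\gamma^Q$ in place of $\gamma$. The functions
$\gamma,\dots,\sigma^n\gamma$ are algebraically dependent over the field
$K_\fU=\{g\in K:h(g)=0\}$.

We now choose new $t_j$. Take a shortest relation $\sum_{j=0}^sc_j\gamma_j=0$
with $c_j\in K_\fU^*$ and with distinct $\gamma_j$ of the form $\gamma^Q$.
Put
\[
 t_j=\frac{c_j\gamma_j}{c_0\gamma_0},\qquad e_j(N)=\frac{\sigma^Nt_j}{t_j}.
\]
Then \eqref{E:orth} holds, $e_0(N)=1$, and $h(e_j(N_i))\to0$.

Let $V_i\subset K^{s+1}$ be the $K$-span of the vectors $(e_j(N_{i'}))_j$
with $i'\ge i$. These spaces decrease, so they are eventually equal to a
fixed space $V$. This space has bases whose entries have arbitrarily small
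$h$. Its reduced echelon basis is unique, and its entries are quotients of
minors of any basis. So these entries lie in $K_\fU$.

By \eqref{E:orth}, each vector of the echelon basis is a linear relation
over $K_\fU$ among the $t_j$. Our relation was a shortest one, so each such
vector is proportional to $(1,\dots,1)$. Hence $e_1(N)=1$ for some $N\ge1$.
It follows that $(\gamma_1/\gamma_0)^{\sigma^N-1}\in K_\fU$. This function
is $u^Q$ for some $Q\neq0$.
\qed

\section{Applications to difference equations}

In this section $y$ is a transcendental meromorphic function of finite
order, and $y_j=\sigma^jy$. We call $y$ a \emph{nondegenerate} solution of
an equation of order $n$ if the coefficients of the equation are small with
respect to $y$, and $y_0,\dots,y_{n-1}$ are algebraically independent over
$\cS$. Corollary~\ref{C:main} then applies with $k=\cS$ to any $n$
consecutive shifts of $y$. The function $R(z,y)$ is rational in $y$.

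We begin with a theorem of Malmquist type.

\begin{theorem}\label{T:one-sided}
Let $a_n\not\equiv0$. If the equation
\begin{equation}\label{E:one-sided}
 a_1(z)y(z+1)+\dots+a_n(z)y(z+n)=R(z,y(z))
\end{equation}
has a nondegenerate solution of finite order, then $\deg_yR=1$.
\end{theorem}

\begin{proof}
Nondegeneracy gives $\deg_yR\ge1$. Suppose that $\deg_yR\ge2$. The
Valiron--Mohon'ko identity $h(R(z,y))=h(y)\deg_yR$ shows that at least two
of the $a_j$ are not zero. We work over an algebraic closure of $\cS$, to
which we extend $\sigma$.

Use the coordinates $(\xi,y_1,\dots,y_{n-1})$ on the target, where
$\xi=\sum a_jy_j$. In these coordinates $F$ merely replaces $y_0$ by
$\xi=R(y_0)$. A rational function of degree at least two has two distinct
critical points, so $R$ has a finite critical point $c$. The map $F$ is
ramified along $D=\{y_0=c\}$, and so is each iterate, in the sense that the
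valuations $\Phi^jv_D$, $j\ge1$, are not surjective. Hence the hypersurface
over $\cS$ containing $D$ is not confined. By Corollary~\ref{C:main} it is
not movable.

If $E$ is an affine hypersurface on which $R(y_0)$ is generically finite,
call its successor the \emph{child} of $E$, and call $E$ a \emph{parent} of
that child. Let $H_r$ be the hyperplane given on the target by $\xi=r$.
Each affine hypersurface has finitely many parents. It has at least one,
unless it is $H_{R(\infty)}$. By K\"onig's lemma, the set $\mathcal T$
consisting of $D$ and its ancestors is finite.

Follow the descendants of $H_r$. As long as the equation does not involve
$y_0$, passing to the child lowers each index by one. We thus pass through
hyperplanes involving at least two coordinates, until we reach a hyperplane
$y_0=\lambda+r'$. Here $\lambda$ is a non-zero linear form in
$y_1,\dots,y_{n-1}$ that does not depend on $r$, and the map $r\mapsto r'$
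is injective. The child of this hyperplane is
\[
 H_r^*=\{\xi=R(\lambda+r')\}.
\]
It has at least two parents, since the equation $R(y_0)=R(\lambda+r')$ has
$\deg_yR$ distinct roots $y_0$. Different values of $r$ give different
$H_r^*$, since $R$ is not periodic in $y$.

Now count the pairs consisting of a parent and its child in $\mathcal T$.

Suppose first that $D$ has no child in $\mathcal T$. Then there are
$\#\mathcal T-1$ pairs. So $H_{R(\infty)}$ lies in $\mathcal T$ and has no
parent, and each other member has exactly one. But $H^*_{R(\infty)}$ lies
on the path from $H_{R(\infty)}$ to $D$, a contradiction.

Otherwise, $\mathcal T$ contains the child of each of its members, and
there are $\#\mathcal T$ pairs. Now $\mathcal T$ contains $H_{R(c)}$, and
hence $H^*_{R(c)}$, which has at least two parents. So some member has no
parent. It must be $H_{R(\infty)}$, and $R(\infty)\ne R(c)$. Then
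$H^*_{R(\infty)}$ is a second member with at least two parents. This gives
more than $\#\mathcal T$ pairs, again a contradiction.
\end{proof}

\begin{example}
Nondegeneracy cannot be omitted. The function $y=\tan z$ satisfies
\[
 \sum_{j=1}^ny(z+j)=\sum_{j=1}^n\frac{y(z)+\tan j}{1-y(z)\tan j},
\]
whose right side has degree $n$. It also satisfies a first order equation.
\end{example}

For shifts of both signs, confinement restricts the linear part.

\begin{theorem}\label{T:two-sided}
Let $p,p'\ge1$, $n=p+p'$ and $a_{-p}a_{p'}\not\equiv0$. Suppose that $R$ is
not a polynomial in $y$ of degree at most one, and that
\begin{equation}\label{E:two-sided}
 \sum_{j=-p}^{p'}a_j(z)y(z+j)=R(z,y(z))
\end{equation}
has a nondegenerate solution of finite order. Then $R=O(y)$ as
$y\to\infty$. Absorb the linear term of $R$ into $a_0$, so that $R$ is
bounded at $y=\infty$. Then $L=\sum a_j\sigma^j$ is a right factor of
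$\sigma^N-c(z)$ in $\cS[\sigma,\sigma^{-1}]$, for some $N\ge1$ and
$c\in\cS^*$.

In particular, if these $a_j$ are constant, the zeros of $\sum a_jX^j$ are
simple and their quotients are roots of unity.
\end{theorem}

\begin{proof}
Suppose that $R$ has a pole of order $e\ge2$ at $y=\infty$. For a point
$\zeta$, let $\theta(g)$ denote either $\log^+|g(\zeta)|$ or the order of
the pole of $g$ at $\zeta$. The equation gives
\[
 e\,\theta(y_0)\le\max_{-p\le j\le p'}\theta(y_j)+\text{error}.
\]
The error is bounded by a fixed multiple of $\sum\theta(a)$, taken over
finitely many small functions $a$, plus a constant in the first case.
Iterate this inequality $i$ times, and then replace the maximum by a sum.
Integrating, and summing over the poles, we obtain
$e^ih(y)\le(in+1)h(y)$. This is false for large $i$. Hence we may assume
that $R$ is bounded at infinity and has a finite pole.

Take $y_{-p},\dots,y_{p'-1}$ as coordinates, and put $R_i=R(z+i,y_i)$.
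Solving \eqref{E:two-sided} forwards and backwards gives
\begin{equation}\label{E:Green}
 y_j=\lambda_j+\sum_ig_{j,i}R_i,\qquad g_{j,i}\in\cS .
\end{equation}
Here $\lambda_j$ is the linear form in the coordinates that is obtained
when $R$ is replaced by zero. The sum is over $0\le i\le j-p'$ if $j\ge p'$,
and over $j+p\le i\le-1$ if $j<-p$. It is empty otherwise. Coefficients
$g_{j,i}$ outside these ranges are zero.

Suppose that $L$ is a right factor of no operator $\sigma^N-c$. Then no
$\lambda_j$ with $j\ne0$ is a multiple of $y_0$. Let $D$ be the
hypersurface defined by an irreducible factor of the denominator of $R_0$,
and put $v=v_D$. The residue field of $v$ is a field of rational functions
in the $n-1$ coordinates other than $y_0$. By the degree of such a function
we mean the degree of its numerator minus that of its denominator.

We claim that for $j\ne0$, the functions $y_j-g_{j,0}R_0$ and $R_j$ are
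$v$-integral, with residues of degree $1$ and of degree at most $0$
respectively. We use induction on $|j|$. The first assertion follows from
\eqref{E:Green} and the induction hypothesis. If $g_{j,0}\ne0$, then $y_j$
has a pole along $D$, and the residue of $R_j$ lies in $\cS$. If
$g_{j,0}=0$, then $y_j$ has a residue of degree $1$. So $R_j$ is integral,
and its residue has degree at most $0$. This proves the claim.

The inverse map is a local isomorphism at every finite point where $R_{-1}$
is finite. By the claim, $\Phi^{-N}v$ is therefore regular for all $N\ge0$.

In the forward direction, consider the vector $(g_{N+j,0})_{-p\le j<p'}$.
It is not zero for $N=1$. It then evolves by the reversible linear equation
$Lg=0$, so it is not zero for any $N\ge1$. By the claim, the $N$-th image
of $D$ is the point at infinity in the direction of this vector. Since
$n\ge2$, the valuation $\Phi^Nv$ is not regular for any $N\ge1$. In
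particular $v$ is not periodic, so the $\Phi^{-N}v$ are distinct. Thus $D$
is movable and not confined, contrary to Corollary~\ref{C:main}.

If the $a_j$ are constant, then so are the coefficients of the $\lambda_j$.
Hence $c$ is constant, and $\sum a_jX^j$ divides $X^N-c$.
\end{proof}

\begin{example}
Let $R$ be non-constant in $y$ and bounded at $y=\infty$. Then
\[
 y(z+2)+y(z+1)+y(z-1)=R(z,y(z))
\]
has no nondegenerate solution of finite order, whatever the small
coefficients of $R$. Indeed, the zeros of $X^3+X^2+1$ do not all have the
same modulus. The bound $\deg_yR\le3$ excludes none of the cases of degree
$1$, $2$ or $3$. On the other hand, the first discrete Painlev\'e equation
\[
 y(z+1)+y(z)+y(z-1)=\frac{az+b}{y(z)}+c
\]
meets the condition of Theorem~\ref{T:two-sided}, with $N=3$.
\end{example}

\section{Discussion}

For \eqref{E:second}, the link between finite order and confinement was
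found in \cite{HK2} by examining each form of the equation.
Theorem~\ref{T:main} shows that the link is a general fact, valid for
systems of any size and degree, invertible or not. One solution is enough.
A system with an unconfined movable singularity can have a finite order
solution satisfying (H) only if it has a factor of lower order on which
that solution is small.

The proof also describes the zeros and poles of the solution. By
Theorem~\ref{T:mass} and Lemma~\ref{L:orbits}, when they are counted
without multiplicity, almost all of them follow patterns that are either
cyclic or eventually regular. Finite order enters through the logarithmic
derivative estimate, through the invariance of $h$ and $\mu$ under the
shift, and through the existence of radii at which Miles' quotient
representation costs only a bounded factor.

Confinement is a necessary condition only. We have not classified the
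systems that possess a nondegenerate solution of finite order, and we make
no claim about their algebraic entropy. The space of initial conditions in
Corollary~\ref{C:space} is not asserted to be projective. Finally, the
method needs a phase space of finite dimension. It covers \eqref{E:higher}
when the $c_j$ are integer multiples of one complex number, after a change
of scale. It does not cover incommensurable shifts or lattice equations.

\end{document}
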